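# Welded periods of classical knots from a root of the longitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Nicas proved that every virtual or welded period of a classical knot is a classical period. We give a short proof that treats all nontrivial knots at once. A $p$-periodic diagram exhibits a $p$-th root of the longitude in the semidirect product of the knot group with $\mathbb Z/p$, and this root determines the symmetry on the boundary torus. The proof does not quote Nielsen realization for 3-manifolds. It also works for non-split links, while for split links the statement is false.

## 1. Introduction

A virtual diagram is *$p$-periodic* if it misses the origin and is invariant under rotation through $2\pi/p$. A classical knot has *classical period* $p$ if it has such a diagram without virtual crossings. It has *virtual* or *welded period* $p$ if it is equivalent, as a virtual or welded knot, to a $p$-periodic virtual diagram.

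**Theorem 1** (Boden–Nicas [BN]). *The classical, virtual and welded periods of a classical knot coincide. In particular, a nontrivial classical knot has only finitely many virtual or welded periods.*

This answers a question of Lee [L] in the case of knots. Classical periods are virtual, virtual periods are welded, and finiteness for classical periods is due to Flapan [F]. So the task is to show that welded periods are classical. The only earlier proof I know is that of [BN].

### What is new

As in [BN], we begin with the automorphism $\varphi$ that the diagram induces on the knot group $G$, and we end with the Smith conjecture. In between, we work in $\Gamma=G\rtimes_\varphi\mathbb Z/p$ instead of $\operatorname{Aut}(G)$ and $\operatorname{Out}(G)$. The diagram gives an element $z\in\Gamma$ with

$$z\mu=\mu z,\qquad z^p=\lambda, \tag{1}$$

where $\mu$ is a meridian and $\lambda$ a longitude. This identity and one averaging construction (Proposition 2) replace the intermediate steps of [BN].

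| Task | In [BN] | Here |
|---|---|---|
| The order is exactly $p$ | Arguments in $\operatorname{Aut}(G)$ and $\operatorname{Out}(G)$; the Burde–Zieschang theorem | Identity (1) |
| Orientation is preserved | An orientation theory for automorphisms; Heil's theorem | Identity (1) |
| The map extends to $S^3$ | Luo's extension theorem | Identity (1) |
| The exterior has a periodic map | Theorems of Waldhausen, Hatcher and Zimmermann | Proposition 2 |
| The map has a fixed point | Three lifting results; Smith's theorem on $\mathbb R^3$ | Proposition 2 |
| Torus knots | A separate proof using Schreier and Kurosh | No separate case |

The piece-by-piece strategy in Proposition 2 is Zimmermann's [Zim]; see also [HT]. The case needed here is short, and we prove it in full. Identity (1) is a lift to $\Gamma$ of the familiar fact, used in [BN], that a longitude covers a longitude of the quotient knot $p$ times. Section 4, which is not needed for Theorem 1, answers the question about links at the end of [BN].

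### Results used

The Wirtinger group, with its meridian and preferred longitude up to simultaneous conjugation, is a welded invariant (see [Ki]). We also use three standard facts.

**(A) Decomposition.** Let $E$ be the exterior of a nontrivial knot. Then $\partial E$ is incompressible, and a finite system of disjoint incompressible tori cuts $E$ into pieces of two kinds. Either the interior of the piece is finite-volume hyperbolic, or the piece is Seifert fibred over an orientable orbifold with finite-area hyperbolic interior (Jaco–Shalen, Johannson, Thurston; see [B]). The system is canonical up to isotopy. Hence, by [W, Corollary 6.5], every automorphism of $\pi_1E$ that permutes the peripheral subgroups is induced by a diffeomorphism preserving the system.

**(B) Rigidity.** Let $\Lambda<\operatorname{Isom}^+(\mathbb H^n)$ be a lattice, with $n=2$ or $3$. Consider a group of automorphisms of $\Lambda$ that preserves the set of parabolic elements and has finite cyclic image in $\operatorname{Out}(\Lambda)$. After a change of the finite-area hyperbolic structure on $\mathbb H^2/\Lambda$ if $n=2$, each of these automorphisms is conjugation by a unique isometry. For $n=3$ this is Mostow–Prasad rigidity [P]. For $n=2$ it is the cyclic case of Nielsen realization for Fuchsian groups [N, Zie, Ke].

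**(C) The Smith conjecture** [MB]. An orientation-preserving diffeomorphism of $S^3$ of finite order that has a fixed point is smoothly conjugate to a rotation about a great circle.

These facts are deep, but none is an added dependency. Fact (C) is used in [BN], and (A) and (B) underlie Zimmermann's theorem, which [BN] quotes.

## 2. Proof of Theorem 1

Let $E$ be the exterior of a nontrivial knot, $X$ its universal cover, and $G=\pi_1E$ the deck group. Section 3 proves the following.

**Proposition 2.** *Let $\Gamma$ contain $G$ as a normal subgroup with finite cyclic quotient, and suppose that conjugation by $\Gamma$ permutes the peripheral subgroups of $G$. Then the action of $G$ on $X$ extends to a smooth action of $\Gamma$ in which every element of finite order has a fixed point.*

Let $D$ be a $p$-periodic diagram that is welded equivalent to the classical knot $K$. A round circle has every period, so we may assume that $K$ is nontrivial and $p>1$.

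**The root.** The rotation group acts freely on $D$, and hence on the circle that parametrizes $D$. We may therefore identify this circle with $\mathbb R/\mathbb Z$ so that a generator acts by adding $1/p$, and $0$ is not at a crossing. This generator permutes the Wirtinger generators and relations. It thus induces an automorphism $\varphi$ of $G$ with $\varphi^p=1$. Put

$$\Gamma=G\rtimes\langle t\mid t^p\rangle,\qquad tgt^{-1}=\varphi(g).$$

Let $\mu$ be the generator of the arc containing $0$. Let $w=b_1^{\varepsilon_1}\cdots b_k^{\varepsilon_k}$ list the arcs that we pass under along $[0,1/p]$, with the signs of the crossings as exponents. The Wirtinger relations along this interval give $\varphi(\mu)=w^{-1}\mu w$. The corresponding word for the whole circle is

$$\lambda=w\,\varphi(w)\cdots\varphi^{p-1}(w).$$

This is the preferred longitude times a power of $\mu$. By welded invariance, $\mu$ is a meridian of $K$, and $\mu,\lambda$ form a basis of a peripheral subgroup $P\cong\mathbb Z^2$. Now $z=wt$ satisfies (1), since

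$$z\mu z^{-1}=w\varphi(\mu)w^{-1}=\mu,\qquad z^p=w\,\varphi(w)\cdots\varphi^{p-1}(w)\,t^p=\lambda.$$

In particular $z$ centralizes $P$, so $\Gamma=G\langle z\rangle$ permutes the peripheral subgroups. Let $\Gamma$ act on $X$ by Proposition 2. The elements $t$ and $z$ induce the same diffeomorphism $f$ of $E=X/G$. Since $t^p=1$, we have $f^p=\mathrm{id}$, and $f$ has a fixed point.

**The boundary.** Let $W$ be the component of $\partial X$ with stabilizer $P$. It is unique by Step 1 of Section 3, so $zW=W$.

The group $A=\langle\mu,z\rangle$ is abelian, has two generators and contains $P\cong\mathbb Z^2$. Hence it is free abelian with basis $\mu,z$. It acts properly on $W$ because $P$ has finite index in it, and freely because it is torsion-free. Thus $W/A$ is a torus, and $W$ has coordinates in which

$$\mu(x,y)=(x+1,y),\qquad z(x,y)=(x,y+1/p).$$

So $\partial E=W/P=\mathbb R^2/\mathbb Z^2$, the $x$-circles are meridians, and $f(x,y)=(x,y+1/p)$ on $\partial E$.

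**The rotation.** Attach $D^2\times\mathbb R/\mathbb Z$ to $E$ in these coordinates. This recovers $S^3$, with $K$ as the core of the solid torus. Extend $f$ by $(\zeta,y)\mapsto(\zeta,y+1/p)$, using an invariant collar to make the extension smooth. The formula shows that $f$ has order exactly $p$, preserves orientation, and moves every point of $K$.

Since $f$ has a fixed point, (C) makes it a rotation whose axis misses $K$. We may take the conjugating map to preserve orientation, because a rotation commutes with a reflection. Place $\infty$ on the axis, and perturb the quotient knot so that its projection along the axis is generic. Lifting gives a $p$-periodic classical diagram of $K$. ∎

## 3. Proof of Proposition 2

Lift the decomposition (A) to $X$. Call the lifted pieces *blocks* and their boundary planes *walls*; the components of $\partial X$ count as walls. Since $X$ is simply connected, the blocks and the interior walls are the vertices and edges of a tree. Subscripts denote stabilizers.

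To *truncate* $\mathbb H^n$ for a lattice, remove the open horoballs lying over cusp neighbourhoods of one common small volume. Every isometry normalizing the lattice preserves the result. The blocks are of two kinds.

- A hyperbolic block is a truncated $\mathbb H^3$.
- A Seifert block $B$ is a principal $\mathbb R$-bundle over a truncated hyperbolic plane $Y$. The $\mathbb R$-action lifts the circle action along the fibres and commutes with $G_B$. Its time-one map is the fibre class $c$, which generates the centre of $G_B$. The lattice acting on $Y$ is $\Lambda=G_B/\langle c\rangle$. See [S, §3].

**Step 1: $\Gamma$ permutes the walls and blocks.** First, distinct walls have distinct stabilizers in $G$. Indeed, a subgroup preserving two walls preserves each wall between them, and so preserves two walls of a single block. A parabolic isometry fixes only one point at infinity, so this subgroup is trivial or lies in $\langle c\rangle$. A wall stabilizer, however, is isomorphic to $\mathbb Z^2$.

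For $\gamma\in\Gamma$, fact (A) gives a diffeomorphism $F_\gamma$ of $X$ that preserves the decomposition and satisfies $F_\gamma gF_\gamma^{-1}=\gamma g\gamma^{-1}$ for all $g\in G$. It carries a wall $W$ to the unique wall with stabilizer $\gamma G_W\gamma^{-1}$. This defines an action of $\Gamma$ on the set of walls, extending that of $G$. A block is determined by its walls, so $\Gamma$ acts on the tree.

**Step 2: $\Gamma$ acts on the disjoint union of the blocks.** We first extend the action of $G_B$ on a block $B$ to an isometric action of $\Gamma_B$. The quotient $\Gamma_B/G_B$ is finite cyclic, and $\Gamma_B$ permutes the stabilizers of the walls of $B$, so (B) applies. If $B$ is hyperbolic, this gives the extension at once.

If $B$ is Seifert, (B) gives an isometric action of $\Gamma_B$ on $Y$. We handle the fibre direction by averaging. Define $\sigma:\Gamma_B\to\{\pm1\}$ by $\gamma c\gamma^{-1}=c^{\sigma(\gamma)}$. The base is orientable and has boundary, so $G_B$ has a presentation whose only relations make $c$ central and set $q_j^{\alpha_j}=c^{\beta_j}$, with one generator $q_j$ for each cone point. Hence there is a homomorphism $\theta_0:G_B\to\mathbb R$ with $\theta_0(c)=1$.

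Choose representatives $r_1,\dots,r_m$ for $G_B\backslash\Gamma_B$. For $\gamma\in\Gamma_B$, write $r_i\gamma=h_ir_{j(i)}$ with $h_i\in G_B$, and define the transfer

$$\theta(\gamma)=\frac1m\sum_i\sigma(r_i)\,\theta_0(h_i).$$

Since $\sigma(r_{j(i)})=\sigma(r_i)\sigma(\gamma)$, we have $\theta(\gamma\delta)=\theta(\gamma)+\sigma(\gamma)\theta(\delta)$. Since $r_ic=c^{\sigma(r_i)}r_i$, we have $\theta(c)=1$. Thus $\Gamma_B$ acts isometrically on $Y\times\mathbb R$ by

$$\gamma(y,s)=\bigl(\gamma y,\ \sigma(\gamma)s+\theta(\gamma)\bigr).$$

To identify this space with $B$, take any trivialization $(y,s_0):B\to Y\times\mathbb R$ of the principal bundle. Choose a smooth compactly supported function $\chi$ on $Y$ whose $\Lambda$-translates sum to $1$, and set

$$s(x)=\sum_{g\in G_B/\langle c\rangle}\chi\bigl(y(gx)\bigr)\,\bigl(s_0(gx)-\theta(g)\bigr).$$

The terms are well defined because $\theta(c)=1$. Then $(y,s)$ is again a trivialization, and reindexing the sum gives $s(hx)=s(x)+\theta(h)$ for $h\in G_B$. This identifies $B$ with $Y\times\mathbb R$ equivariantly under $G_B$, as required.

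Do this for one block $B$ in each $\Gamma$-orbit. Let the blocks $\gamma_jB$ represent the $G$-orbits within that orbit. The map $[g\gamma_j,x]\mapsto gF_{\gamma_j}(x)$ is a $G$-equivariant diffeomorphism from $\Gamma\times_{\Gamma_B}B$ to the disjoint union of the blocks in the orbit. Transport the action and the metric by this map. Now $\Gamma$ acts isometrically on the disjoint union of all blocks. It permutes walls as in Step 1, since walls are determined by their stabilizers.

**Step 3: gluing.** An interior wall $W$ has two copies, one in each adjacent block. Both are Euclidean planes on which $G_W$ acts as a lattice of translations. So $G_W$-equivariant affine identifications of the two copies exist, and they form an affine plane, any two differing by a translation. The finite group $\Gamma_W/G_W$ acts affinely on this plane, even if it exchanges the copies. The centroid of an orbit is therefore a $\Gamma_W$-invariant identification.

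Choose such an identification for one wall in each $\Gamma$-orbit, transport it by $\Gamma$, and glue the blocks using their normal collars. The result is a manifold $X'$ with a smooth $\Gamma$-action.

On each wall, the new gluing differs from the old one by a $G_W$-equivariant diffeomorphism. That map is equivariantly isotopic to the identity, since homotopic diffeomorphisms of a torus are isotopic. Absorbing these isotopies in collars gives a $G$-equivariant diffeomorphism $X'\cong X$.

**Step 4: fixed points.** An element $\gamma$ of finite order preserves a vertex or an edge of the tree. If it preserves a wall, it acts affinely there and fixes the centroid of an orbit.

If it preserves a block, it acts on the ambient $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$ as an isometry of finite order, and so fixes a point. Either this point lies in the block, or it lies in one of the regions removed by truncation. In the second case $\gamma$ preserves the wall bounding that region, and the previous paragraph applies. ∎

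**Remark.** Section 3 takes the place of results that [BN] quotes. If one grants them, then for a non-torus knot the action needed in Section 2 takes only a few lines. Zimmermann's theorem gives a map $f$ of $E$ with $f^p=\mathrm{id}$ and with a lift $\tau$ inducing $\varphi$. Then $\tau^p$ is a central deck transformation, hence trivial. So $t$ can act as $\tau$, which has a fixed point in $\operatorname{Int}X\cong\mathbb R^3$ by Smith's theorem.

## 4. Links

Periods of unoriented links are defined in the same way, and the rotation may permute the components. To my knowledge the following is new.

**Theorem 3.** *(a) Every welded period of a non-split classical link is a classical period.*

*(b) The split union of two right-handed trefoils has virtual period $4$ but not classical period $4$.*

*Proof.* (a) By Theorem 1 we may assume that there are at least two components. The rotation group acts freely on the circles parametrizing the diagram, so we can orient the diagram invariantly.

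For the Hopf link, the signed number of crossings of the first component over the second is a welded invariant, equal to $\pm1$. It is divisible by the order of the subgroup preserving both components. So $p\le2$, and the Hopf link has classical period $2$.

For every other non-split link, (A) holds for the exterior [B, W]. Section 3 used nothing else about $E$, so Proposition 2 holds too. The automorphism $\varphi$ carries a meridian–longitude pair of each component to such a pair for its image. As before, we obtain a diffeomorphism $f$ of $E$ with $f^p=\mathrm{id}$ and with a fixed point. It permutes the boundary tori as the rotation permutes the components. It respects their oriented meridians and longitudes, so it preserves orientation.

Suppose the stabilizer of a component has order $d$. The argument of Section 2, carried out in $G\rtimes\mathbb Z/d$, shows that a generator acts on the corresponding torus by $(x,y)\mapsto(x,y+1/d)$. Fill in one torus in each orbit as before, and fill the others equivariantly. Then $\mathbb Z/p$ acts on $S^3$ with a fixed point and acts freely on the link. Conclude by (C).

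(b) Superimpose a $2$-periodic trefoil diagram and its image under a quarter turn, in general position, and make all crossings between the two virtual. This diagram is $4$-periodic, and detour moves separate it into the split union $K_1\sqcup K_2$.

Suppose a rotation $\rho$ of order $4$ preserves this link and has axis disjoint from it. The trefoil does not have period $4$ [BZH, Chapter 14], so $\rho$ exchanges $K_1$ and $K_2$. The equivariant sphere theorem [D] gives a splitting sphere whose images under the powers of $\rho$ are pairwise equal or disjoint.

Each of these spheres separates $K_1$ from $K_2$. So the complementary region $U$ containing $K_1$ is the interior of a ball, with $\rho U\cap U=\emptyset$ and $\rho^2U=U$. Brouwer's theorem, applied to this ball minus an invariant collar, gives a fixed point of $\rho^2$ in $U$. That point lies on the axis and so is fixed by $\rho$, a contradiction. ∎
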